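\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Infer}{\mathsf{Infer}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Select}{\mathsf{Select}}
\newcommand{\diff}{\mathsf{diff}}

\title{A Short Construction of Deterministic Parity Automata\\
from Positive and Negative Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

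\begin{abstract}
Bohn and L\"oding showed that a polynomial time passive learner can identify a
deterministic parity automaton (DPA) for every regular $\omega$-language $L$ in
the limit. The sample it needs is polynomial in the sizes of the syntactic
family of right congruences of $L$ and the precise DPA of $L$. We give a short,
self-contained proof in which the precise DPA plays no role. The labels of the
sample provide a membership test for $L$. The automaton is read from one example
that encodes it, and the test eliminates the wrong automata that other examples
may encode. This yields a stronger theorem: the learner returns a DPA with the
minimum number of states, and this number replaces the size of the precise DPA
in the bound on the sample. In a separate section we also obtain the original
bounds without any encoding.
\end{abstract}

\section{Introduction}

Passive learning is the task of turning a finite sample of positive and negative
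example words into an automaton that agrees with the sample. For deterministic
finite automata (DFAs), finding a smallest such automaton is NP-hard
\cite{Gold78}, and one asks instead for learning in the limit
\cite{Gold67,Gold78}. This means that every target language has a characteristic
sample from which the learner finds the language, whatever further correct
examples are added. For DFAs, both the running time and the characteristic
samples can be made polynomial. The reason is that the states of a minimal DFA
are the classes of the Myhill/Nerode congruence, and two examples suffice to tell
two classes apart.

For deterministic parity automata (DPAs), the examples are ultimately periodic
words $uv^\omega$. Here the Myhill/Nerode congruence is in general too coarse to
carry an automaton for the language. Bohn and L\"oding \cite{BL24} nevertheless
constructed a learner with the following properties.
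\begin{itemize}
\item It runs in polynomial time and always returns a DPA that is consistent
with its input.
\item It learns every regular $\omega$-language $L$ in the limit. The DPA it
finds has at most $|\A_L|$ states, and the characteristic sample is polynomial
in $\max(|\A_L|,|\F_L|)$.
\end{itemize}
Here $\F_L$ is the syntactic family of right congruences (FORC) of $L$
\cite{MS97}, and $\A_L$ is a particular DPA for $L$, which they call the precise
DPA. They deduce that polynomial data suffices for certain subclasses of the
regular $\omega$-languages.

Most of their proof is concerned with getting from a FORC to a DPA within
polynomial time. Our observation is that the theorem does not require this
translation. A characteristic sample may contain an example that spells out a
DPA for $L$. The obstacle is that additional examples may spell out other DPAs,
which agree with the whole sample and are still wrong. But two inequivalent DPAs
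differ on a word that can be found in polynomial time, and the FORC says which of
them is right on this word. So the FORC is needed only as a membership test.

Our contributions are the following.
\begin{enumerate}
\item We prove the theorem of \cite{BL24} from the classical greedy inference of
a right congruence and the equivalence test for DPAs. No priorities have to be
inferred and no active learner is used.
\item The proof gives more. The learner returns a DPA with the minimum number
$n_L$ of states, from a sample that is polynomial in $n_L+|\F_L|$
(Theorems~\ref{thm:consistent} and~\ref{thm:complete}). The results of
\cite{BL24} on polynomial data follow, also without a bound on the number of
priorities (Corollary~\ref{cor:data}).
\item Reading an automaton from an example is permitted by the learning model,
but it is of no use on data that arises naturally. We therefore add a short proof
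of the two properties above for a learner that decodes nothing
(Theorem~\ref{thm:precise}). It uses the precise DPA and is not needed for the
first two contributions.
\end{enumerate}
After a discussion of related work, Section~\ref{sec:prelim} fixes notation and
proves two standard facts. Section~\ref{sec:forc} builds the membership test, and
Section~\ref{sec:learner} completes the proof. Section~\ref{sec:precise} contains
the variant without encoding, and Section~\ref{sec:conclusion} concludes.

\subsection*{Related Work}

Before \cite{BL24}, polynomial time passive learners were known for languages
whose Myhill/Nerode congruence carries an automaton \cite{AFS20,BL21} and for
deterministic B\"uchi automata \cite{BL22}. Later work learns other
representations from polynomial data, namely history-deterministic co-B\"uchi
automata \cite{LW25} and syntactic families of DFAs \cite{BLLS25}. Neither of
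these learners produces a DPA.

The material in Section~\ref{sec:forc} is essentially known. The greedy procedure
follows Gold \cite{Gold78} and Oncina and Garc\'{\i}a \cite{OG92}, and inferring
a FORC in this manner is the first step in \cite{BL24}. The DFAs we infer form
the recurrent family of Angluin and Fisman \cite{AF16}. The closest result is the
passive learner of Bohn, Li, L\"oding and Schewe \cite{BLLS25}. Our version is
simpler because the test may give meaningless answers on samples that are too
small. Padding an input to grant a learner more time is an old device, see Pitt
\cite{Pitt89}. Equivalence tests with counterexamples for deterministic
$\omega$-automata are treated in detail in \cite{AF24}.

Encoding a hypothesis in an example is known as collusion in the literature on
teaching, see Goldman and Mathias \cite{GM96} and Parekh and Honavar \cite{PH00}.
The usual safeguard is to demand success on all consistent extensions of the
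sample. This demand is part of the definition in \cite{BL24}, and our learner
meets it. What we add is the use of a learned membership test to choose among
encoded DPAs. We have not found this argument in earlier work on
$\omega$-automata.

\section{Preliminaries}\label{sec:prelim}

We fix an ordered alphabet $\Sigma$, and ``polynomial'' always allows a
polynomial dependence on $|\Sigma|$. We assume that $\Sigma$ contains two letters
$a\neq b$, since otherwise there is only one $\omega$-word and one state
suffices. Finite words are ordered by length and then lexicographically (llex).
For a set $K$ of finite words or of $\omega$-words, the \emph{residual} by
$x\in\Sigma^*$ is $x^{-1}K=\{w\mid xw\in K\}$. The \emph{Myhill/Nerode
congruence} is given by $x\sim_K y$ iff $x^{-1}K=y^{-1}K$. A word that lies in
exactly one of these two residuals \emph{distinguishes} $x$ and $y$.

Transition systems are finite, deterministic and complete, and $\T(x)$ is the
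state that $\T$ reaches on $x$ from its initial state. A \emph{DPA} $\A$ is a
transition system with a natural number, the \emph{priority}, on each transition.
Its language $L(\A)$ consists of the $\omega$-words on which the least priority
seen infinitely often is even. Such languages are called \emph{regular}. We write
$|\A|$ for the number of states, and $n_L$ for the least number of states of a
DPA for $L$. Only the order and the parity of the priorities matter, so they can
be chosen below $2|\A||\Sigma|$. Words that reach the same state of a DPA for $L$
are $\sim_L$-equivalent. Hence $\sim_L$ has at most $n_L$ classes. A state
reached by a word from the class $c$ is called a \emph{$c$-state}.

An \emph{ultimately periodic} word $uv^\omega$ is given by an arbitrary
representation $(u,v)$ with $v\ne\eps$, whose \emph{size} is $|uv|$. The size of
a finite word is its length. A word of size at most $N$ has at most $N+1$
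different suffixes. Two ultimately periodic words of size at most $N$ are equal
if they agree on the first $N+N^2$ letters. Equality of such words, and their
acceptance by a DPA, can be checked in polynomial time.

A \emph{sample} $S=(S_+,S_-)$ is a pair of disjoint finite sets of
\emph{examples}. The examples are either all finite or all ultimately periodic,
and in the second case we speak of an \emph{$\omega$-sample}. The size $\|S\|$ is
the number of examples plus the sum of their sizes. The sample is
\emph{consistent} with $K$ if $S_+\subseteq K$ and $S_-\cap K=\emptyset$. A
sample consistent with $K$ is determined by its set of examples, and we often
give only this set. A \emph{learner} maps $\omega$-samples to DPAs. A sample
$S^L$ consistent with $L$ is \emph{characteristic} for $L$ if the learner returns
one and the same DPA for $L$ on all samples that are consistent with $L$ and
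contain $S^L$, however their examples are represented.

The first lemma provides an automaton to fall back on.

\begin{lemma}\label{lem:default}
For every sample $S$, the number of residuals of $S_+$ is polynomial in $\|S\|$.
If $S$ is an $\omega$-sample, then a DPA accepting exactly $S_+$ can be computed
in polynomial time.
\end{lemma}

\begin{proof}
Let $N=\|S\|$. The examples have polynomially many prefixes of length less than
$N+N^2$. Every word $x$ of length at least $N+N^2$ is a prefix of at most one
example, so $x^{-1}S_+$ is empty or consists of one suffix of an example. This
proves the bound.

The DPA has the residuals as states and starts in $S_+$. The letter $\sigma$
leads from $Y$ to $\sigma^{-1}Y$, with priority $1$ if $\sigma^{-1}Y=\emptyset$
and priority $0$ otherwise. It accepts $w$ iff every prefix of $w$ extends to a
word in $S_+$. As $S_+$ is finite, this means $w\in S_+$.
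\end{proof}

\begin{lemma}\label{lem:diff}
Given DPAs $\A$ and $\B$, one can decide in polynomial time whether
$L(\A)=L(\B)$. If not, one can compute an ultimately periodic word $\diff(\A,\B)$
of size at most $3|\A||\B|$ that exactly one of them accepts.
\end{lemma}

\begin{proof}
In the reachable part of the product of $\A$ and $\B$, each transition carries
two priorities. For each priority $i$ of $\A$ and each priority $j$ of $\B$ of
the opposite parity, keep only the transitions whose first priority is at least
$i$ and whose second is at least $j$. Look for a strongly connected component of
the remaining graph that contains a transition with first priority $i$ and a
transition with second priority $j$.

If $\A$ and $\B$ disagree on a word, then the transitions taken infinitely often
on it lie in such a component, for suitable $i$ and $j$. Conversely, such a
component contains a cycle of length at most $2|\A||\B|$ through the two
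transitions. Let $v$ label this cycle, and let $u$ label a shortest path to its
start in the full product. Then $\A$ and $\B$ disagree on $uv^\omega$.
\end{proof}

Applying Lemma~\ref{lem:diff} to a smallest DPA for $L$ with two different
initial states, we see that words $x\not\sim_L y$ are distinguished by an
ultimately periodic word of size at most $3n_L^2$.

\section{Families of Right Congruences}\label{sec:forc}

The goal of this section is to extract from a sample a membership test for
ultimately periodic words (Proposition~\ref{prop:test}). Every such word can be
written as $uv^\omega$ with $uv\sim_L u$. It is therefore enough to know $\sim_L$
and, for each class, the loops on this class that yield a word of $L$.

\begin{definition}\label{def:forc}
Let $L$ be a regular $\omega$-language, $c$ a class of $\sim_L$, and $u\in c$.
Put
\[
E_c=\{v\in\Sigma^+\mid uv\sim_L u\},\qquad
K_c=\{v\in E_c\mid uv^\omega\in L\}.
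\]
For $x,y\in\Sigma^+$, let $x\simeq_c y$ iff $ux\sim_L uy$ and $x\sim_{K_c}y$.
None of this depends on the choice of $u$. The \emph{syntactic FORC} $\F_L$
consists of $\sim_L$ and the right congruences $\simeq_c$. Its size $|\F_L|$ is
the total number of their classes.
\end{definition}

This restates the definition from \cite{MS97} that is used in \cite{BL24}. Note
that each $\sim_{K_c}$ has at most $|\F_L|$ classes.

\begin{example}
Let $L$ be the set of words with infinitely many occurrences of $aa$. Then
$\sim_L$ has a single class $c$, we have $E_c=\Sigma^+$, and $K_c$ consists of
the words $v$ such that $vv$ contains $aa$.
\end{example}

The following count, which also appears in \cite{BL24}, shows that $\F_L$ is
finite. Its exact form matters only for Corollary~\ref{cor:data}.

\begin{lemma}\label{lem:size}
Let $\sim_L$ have $m$ classes. Suppose that $L$ is accepted by a DPA with at most
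$k$ different priorities and at most $d$ many $c$-states for each class $c$. Then
$|\F_L|\le m+m^2(dk)^d$.
\end{lemma}

\begin{proof}
Fix a class $c$ and $u\in c$. The \emph{profile} of $x\in\Sigma^+$ records the
class $c'$ of $ux$ and, for each $c$-state $q$, the $c'$-state reached from $q$
on $x$ and the least priority seen on the way. There are at most $m(dk)^d$
profiles. Let $x$ and $y$ have the same profile, and let $z\in\Sigma^*$. Then
$xz\in E_c$ iff $yz\in E_c$. If both hold, the runs on $u(xz)^\omega$ and
$u(yz)^\omega$ begin corresponding blocks $xz$ and $yz$ in the same $c$-state and
see the same least priority in them. So $xz\in K_c$ iff $yz\in K_c$, and hence
$x\simeq_c y$.
\end{proof}

One procedure serves to infer $\sim_L$ and all the $\sim_{K_c}$. A sample $S$
\emph{separates} finite words $x$ and $y$ if, for some $w$, one of $xw$ and $yw$
is in $S_+$ and the other is in $S_-$. The procedure $\Infer(S)$ builds a
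transition system whose states are words. It starts with the state set
$R=\{\eps\}$ and the initial state $\eps$. As long as a transition is missing, it
takes the llex-least word $r\sigma$, with $r\in R$ and $\sigma\in\Sigma$, such
that $r$ has no $\sigma$-transition, and proceeds as follows.
\begin{itemize}
\item If $S$ separates $r\sigma$ from all words in $R$, then $r\sigma$ is added
to $R$ and becomes the target of the transition.
\item Otherwise, the target is the llex-least word in $R$ that $S$ does not
separate from $r\sigma$.
\end{itemize}

\begin{lemma}\label{lem:infer}
$\Infer$ runs in polynomial time. Moreover, let $K$ be a set of finite words or
of $\omega$-words such that $\sim_K$ has $m$ classes, and such that inequivalent
words can be distinguished by a finite, respectively ultimately periodic, word of
size at most $\ell$. Then there are a transition system $\T_K$ and a set $W_K$ of
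at most $2|\Sigma|m^2$ words, each of size at most $m+\ell$, such that:
\begin{enumerate}
\item the states of $\T_K$ are pairwise inequivalent words of length less than
$m$, and $\T_K(x)\sim_K x$ for all $x\in\Sigma^*$;
\item $\Infer(S)=\T_K$ for every sample $S$ that is consistent with $K$ and
contains $W_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words in $R$ are pairwise separated, so they give pairwise different
residuals of $S_+$. By Lemma~\ref{lem:default}, $|R|$ is polynomial. Since $R$ is
closed under prefixes, its words are shorter than $|R|$. To test separation, it
suffices to let $w$ range over the suffixes of the examples. This proves the time
bound.

Let $\T_K$ be the result of the \emph{ideal run}, in which the test ``$S$
separates $x$ and $y$'' is replaced by ``$x\not\sim_K y$''. In this run $R$ is a
prefix-closed set of pairwise inequivalent words, and the $\sigma$-transition
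from $r$ leads to a word equivalent to $r\sigma$. This gives (1), by induction on
$|x|$. The ideal run makes at most $|\Sigma|m^2$ tests. For each tested pair
$x\not\sim_K y$, choose a distinguishing word $w$ of size at most $\ell$, and put
$xw$ and $yw$ into $W_K$. A sample as in (2) separates all these pairs, and it
never separates equivalent words. So $\Infer(S)$ follows the ideal run.
\end{proof}

\begin{proposition}\label{prop:test}
There is a polynomial time algorithm that computes an answer
$\Test_S(w)\in\{\text{yes},\text{no}\}$ from an $\omega$-sample $S$ and an
ultimately periodic word $w$, with the following property. For every regular
$\omega$-language $L$ there is a sample $S^L_0$, consistent with $L$ and of size
polynomial in $n_L+|\F_L|$, such that for all $S$ that are consistent with $L$
and contain $S^L_0$, and for all $w$, the answer is yes iff $w\in L$.
\end{proposition}

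\begin{proof}
The algorithm computes $\T=\Infer(S)$. For each state $r$ of $\T$, it forms a
sample $S^r$ of finite words. Its examples are $\eps$ and all $v\in\Sigma^+$ such
that $|v|\le\|S\|$ and $rv^\omega$ is an example of $S$. An example $v$ is
positive if $v\ne\eps$, $\T(rv)=r$ and $rv^\omega\in S_+$, and it is negative
otherwise. Each non-empty $v$ is determined by its length and an example of $S$,
so $S^r$ can be computed in polynomial time. Let $\D_r$ be the DFA $\Infer(S^r)$
whose accepting states are those that are positive examples of $S^r$. Given
$w=uv^\omega$, the algorithm finds $0\le i<j\le|\T|$ with
$\T(uv^i)=\T(uv^j)=:r$. It answers yes iff $\D_r$ accepts $v^{j-i}$.

We build $S^L_0$ in three parts, and consider any $S$ that is consistent with $L$
and contains them.

The first part is the set $W_L$ from Lemma~\ref{lem:infer}, with $\ell=3n_L^2$.
It ensures that $\T=\T_L$. For each state $r$ of $\T_L$, with class $c$, the
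sample $S^r$ is then consistent with $K_c$ by Definition~\ref{def:forc}.

For the second part, apply Lemma~\ref{lem:infer} to $K_c$. We can take
$\ell=|\F_L|$, since inequivalent states of a DFA are distinguished by a word
shorter than the number of states. Let $V_r$ consist of $W_{K_c}$ and the states
of $\T_{K_c}$. Its words have length at most $M:=2|\F_L|$. We add the examples
$rv^\omega$ for all $r$ and all non-empty $v\in V_r$.

The third part is the single example $b^Ma^\omega$. All its representations have
size greater than $M$, so $\|S\|\ge M$.

Now $S^r$ contains $V_r$, and therefore $\D_r$ accepts $K_c$. In the test for
$uv^\omega$ we have $uv^i\in c$ and $v^{j-i}\in E_c$. Hence
$uv^\omega=uv^i(v^{j-i})^\omega$ is in $L$ iff $v^{j-i}\in K_c$, and the answer
is correct. All three parts have size polynomial in $n_L+|\F_L|$.
\end{proof}

\section{DPA learner}\label{sec:learner}

We now describe the learner $\Select$. It reads candidate automata from the
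examples and uses the membership test to decide between them.

Write a DPA $\A$ with states $1,\dots,n$ and initial state $1$ as a word
$\langle\A\rangle\in\{a,b\}^*$, by listing $n$ and the table of transitions and
priorities in binary. Any standard encoding that can be parsed in polynomial time
will do. We order DPAs by their number of states, and DPAs with equally many
states by the llex order of their codes. An example \emph{proposes} $\A$ if it
equals $\langle\A\rangle ba^\omega$. Its label is irrelevant for this. An
$\omega$-word has at most one factorization $xba^\omega$, and $x$ is then a
prefix of $u$ in every representation $(u,v)$ of the word. So each example
proposes at most one DPA, which can be extracted in polynomial time.

It would not be enough to return the first proposed DPA that is consistent with
the sample. An added example might propose a smaller DPA whose errors all lie
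outside the sample. Step~2 removes such proposals.

\paragraph{Formal description of the learner.}
The input is an $\omega$-sample $S$.

\subparagraph{Step 1.} Let $C$ be the set of DPAs proposed by the examples of
$S$.

\subparagraph{Step 2.} For every two inequivalent $\A,\B\in C$, compute
$w=\diff(\A,\B)$, and mark the one of $\A$ and $\B$ that disagrees with
$\Test_S$ on $w$.

\subparagraph{Step 3.} If some DPA in $C$ is unmarked, and the first unmarked one
is consistent with $S$, return it. Otherwise return the DPA for $S_+$ from
Lemma~\ref{lem:default}.

\begin{theorem}\label{thm:consistent}
On every $\omega$-sample $S$, the learner $\Select$ runs in polynomial time and
returns a DPA that is consistent with $S$.
\end{theorem}

\begin{proof}
There are at most $\|S\|$ candidates, each with a code of length at most $\|S\|$.
The time bound follows from Lemmas~\ref{lem:default} and~\ref{lem:diff} and
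Proposition~\ref{prop:test}. Both possible outputs of Step~3 are consistent
with~$S$.
\end{proof}

\begin{theorem}\label{thm:complete}
For every regular $\omega$-language $L$, the learner $\Select$ has a
characteristic sample of size polynomial in $n_L+|\F_L|$, and the DPA it learns
has $n_L$ states.
\end{theorem}

\begin{proof}
Let $\A^*$ be the first DPA for $L$ in our order. It has $n_L$ states. Some DPA
for $L$ with $n_L$ states has all priorities below $2n_L|\Sigma|$, and the code
of $\A^*$ is no longer than the code of that DPA. So the length of
$\langle\A^*\rangle$ is polynomial in $n_L$. Let $S^L$ consist of $S^L_0$ and the
example $\langle\A^*\rangle ba^\omega$.

Let $S$ be consistent with $L$ and contain $S^L$. Then $\A^*\in C$, and $\Test_S$
decides membership in $L$. Hence $\A^*$ is never marked, while every $\B\in C$
with $L(\B)\ne L$ is marked when it is compared with $\A^*$. All unmarked DPAs
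thus accept $L$, and $\A^*$ is the first of them. It is consistent with $S$, so
it is returned.
\end{proof}

For every DPA $\A$ for $L$, the learned automaton thus has at most $|\A|$ states,
and the characteristic sample is polynomial in $\max(|\A|,|\F_L|)$. Taking the
precise DPA for $\A$ gives the theorem of \cite{BL24}. There is no conflict with
the NP-hardness of minimizing DPAs \cite{AE25}, because we do not claim that
$S^L$ can be computed efficiently.

We turn to polynomial data. As in \cite{BL24}, let
$d\text{-}\mathbb{IRC}(k\text{-}\mathbb{DPA})$ be the class of languages $L$
accepted by a DPA with priorities below $k$ and at most $d$ many $c$-states for
each class $c$ of $\sim_L$. Let $\mathbb{IRC}(\mathbb{DPA})$ be the union of
these classes for $d=1$ and all $k$.

\begin{corollary}\label{cor:data}
There is a polynomial $g$ such that, for all fixed $d$ and $k$, the learner
$\Select$ has characteristic samples of size $O(g(n_L))$ for the languages $L$ in
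$d\text{-}\mathbb{IRC}(k\text{-}\mathbb{DPA})$. If only $d$ is fixed, the samples
are still polynomial in $n_L$, with a degree that depends on $d$. In particular,
$\Select$ learns $\mathbb{IRC}(\mathbb{DPA})$ from polynomial data.
\end{corollary}

\begin{proof}
Let $p$ be the polynomial from Theorem~\ref{thm:complete}, with non-negative
coefficients. Lemma~\ref{lem:size} and $m\le n_L$ give
$|\F_L|\le 2n_L^2(dk)^d$, so $g(n)=p(n^2)$ works. For the second claim, the
reachable part of the DPA has at most $dn_L$ states, and hence at most
$dn_L|\Sigma|$ different priorities. Use this number as $k$ in
Lemma~\ref{lem:size}.
\end{proof}

\section{Precise DPA of a language}\label{sec:precise}

The proof of the main results is complete. In this section we show that the
encoded example can be dropped if one accepts the weaker bounds of \cite{BL24}.
The definition, the properties in the two lemmas and the automaton in the proof
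of Lemma~\ref{lem:join} are due to Bohn and L\"oding. We give direct proofs, and
we replace their active learning phase by one more call of $\Infer$.

Fix a regular $\omega$-language $L$ with a DPA whose priorities are below $k$. A
word used as a subscript stands for its $\sim_L$-class. We say that $w\in E_c$
\emph{matches} $i$ if $w\in K_c$ holds exactly when $i$ is even.

\begin{definition}[\cite{BL24}]
Let $P_{c,-1}=\emptyset$. For $i\ge0$, let $P_{c,i}$ be the set of $v\in\Sigma^+$
such that for every $w\in E_c$ with prefix $v$, the word $w$ matches $i$ or
$w^\omega$ has a prefix in $P_{c,i-1}$. Let $\pi_c(v)$ be the least $i$ with
$v\in P_{c,i}$. For $u\in\Sigma^+$, define $\lambda(u)$ inductively as the
largest value such that, for every factorization $u=xy$ with $y\ne\eps$, some
non-empty prefix $z$ of $y$ satisfies $\lambda(xz)\le\pi_x(y)$. The \emph{precise
DPA} $\A_L$ is the smallest DPA whose run on each $u\in\Sigma^+$ ends with the
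priority $\lambda(u)$.
\end{definition}

\begin{lemma}\label{lem:P}
The sets $P_{c,i}$ have the following properties.
\begin{enumerate}
\item[(a)] $P_{c,i}\Sigma^*\subseteq P_{c,i}\subseteq P_{c,i+1}$.
\item[(b)] If $y\in P_{uv,i}$, then $vy\in P_{u,i}$.
\item[(c)] $P_{c,k-1}=\Sigma^+$.
\item[(d)] $P_{c,i}$ is a union of $\simeq_c$-classes. It can be computed from
$\T_L$ and the minimal DFA for $K_c$ in time polynomial in their sizes and in
$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. The other parts use induction on $i$,
where the case $i=-1$ is trivial.

(b) Let $w=vyz\in E_u$. Then $w'=yzv\in E_{uv}$ and $w^\omega=v(w')^\omega$. If
$w'$ matches $i$, then so does $w$. Otherwise $(w')^\omega$ has a prefix
$s\in P_{uv,i-1}$, and $vs\in P_{u,i-1}$ by induction.

(c) We show that $v\in P_{c,i}$ whenever the run on $v$ from every $c$-state sees
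a priority at most $i$. Let $w\in E_c$ extend $v$. If the run on $w^\omega$ from
every $c$-state sees a priority below $i$, then a long prefix of $w^\omega$ is in
$P_{c,i-1}$ by induction. Otherwise one of these runs sees no priority below $i$.
It starts every block $w$ in a $c$-state and so sees $i$ in every block. Hence
$w$ matches $i$.

(d) For $s,t\in E_c$ we have $ts\in K_c$ iff $st\in K_c$, because
$(ts)^\omega=t(st)^\omega$. Let $x,y,t\in E_c$ with $x\simeq_c y$. For every $z$
with $xz\in E_c$ we get
\[
txz\in K_c\iff xzt\in K_c\iff yzt\in K_c\iff tyz\in K_c,
\]
and for all other $z$ neither $txz$ nor $tyz$ is in $E_c$. So $tx\simeq_c ty$,
and by induction on $j$ we obtain $x^j\simeq_c y^j$ for all $j\ge1$.

Call $w\in E_c$ \emph{bad} if it does not match $i$ and no power of $w$ is in
$P_{c,i-1}$. By the above and the induction hypothesis, this depends only on the
$\simeq_c$-class of $w$. It can be checked on a shortest representative, by
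following its powers until a class repeats. By (a), $P_{c,i}$ consists of the
classes from which no bad class is reachable. The classes are the states reached
by non-empty words in the product of the DFA with $\T_L$ started in $c$, so this
takes polynomial time.
\end{proof}

For $u\in\Sigma^*$ and $i\ge0$, write $u=x_iy_i$, where $x_i$ is the longest
non-empty prefix of $u$ with $\lambda(x_i)\le i$, or $x_i=\eps$ if there is none.

\begin{lemma}\label{lem:join}
For all $u\in\Sigma^*$ and $\sigma\in\Sigma$,
\begin{equation}\label{eq:join}
\lambda(u\sigma)=\min\{i\mid y_i\sigma\in P_{x_i,i}\}.
\end{equation}
The precise DPA exists and accepts $L$.
\end{lemma}

\begin{proof}
By definition, $\lambda(u\sigma)$ is the least value $j=\pi_x(y)$ over those
factorizations $u\sigma=xy$ with $y\neq\eps$ whose condition is not met by a
proper prefix $z$ of $y$. These are the factorizations with $|x|\ge|x_j|$. Each
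of them gives $y_j\sigma\in P_{x_j,j}$ by (b). Conversely, if
$y_i\sigma\in P_{x_i,i}$, then $j=\pi_{x_i}(y_i\sigma)\le i$ and $|x_i|\ge|x_j|$,
so $j$ is one of these values. This proves \eqref{eq:join}.

By \eqref{eq:join}, (c) and (d), a DPA can compute $\lambda$. It stores the
$\sim_L$-class of $u$ and, for each $i<k$, the $\sim_L$-class of $x_i$ and the
$\simeq_{x_i}$-class of $y_i$, with an extra value for $y_i=\eps$. So $\A_L$
exists.

By Lemma~\ref{lem:diff}, it remains to compare $\A_L$ with $L$ on the words
$uv^\omega$ with $v\in E_u$. Let $i$ be least such that some power $v^h$ is in
$P_{u,i}$. By (a), $v^\omega$ has no prefix in $P_{u,i-1}$. So $v^h$ matches $i$,
that is, $uv^\omega\in L$ iff $i$ is even. We show that $i$ is the least priority
seen infinitely often.

If only finitely many priorities were at most $i$, then $x_i$ would be eventually
constant along $uv^\omega$. At arbitrarily late positions, $y_i\sigma$ would end
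with a factor $v^h$ read from the class of $u$. By (b) and \eqref{eq:join}, the
priority there would be at most $i$, a contradiction. If some $j<i$ occurred
infinitely often, then $x_j$ would eventually extend $u$. At the next occurrence
of $j$, \eqref{eq:join} and (b) would give a prefix of $v^\omega$ in $P_{u,j}$,
again a contradiction.
\end{proof}

\begin{theorem}\label{thm:precise}
The learner described in the proof, which decodes no examples, runs in polynomial
time and always returns a DPA consistent with its input. For every regular
$\omega$-language $L$ it learns $\A_L$ from a characteristic sample of size
polynomial in $|\A_L|+|\F_L|$.
\end{theorem}

\begin{proof}
The learner computes $\T$ and the $\D_r$ as in Proposition~\ref{prop:test}.
Treating them as correct, it computes the sets $P_{c,i}$ for $i\le\|S\|$ as in
(d), and it evaluates $\lambda$ by \eqref{eq:join} when needed. It then runs
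$\Infer$ with a different test: $x$ and $y$ count as separated if
$\lambda(xz)\ne\lambda(yz)$ for some non-empty prefix $z$ of an example with
$|z|\le\|S\|$. The $\sigma$-transition from $r$ gets the priority
$\lambda(r\sigma)$. If the minimum in \eqref{eq:join} is ever undefined, or more
than $\|S\|$ states are created, or the result is not consistent with $S$, the
learner returns the DPA from Lemma~\ref{lem:default}. All this takes polynomial
time, whether or not $\T$ and the $\D_r$ are correct.

Since $\A_L$ is the minimal Mealy machine for $\lambda$, two words $x,y$ reach
the same state of $\A_L$ iff $\lambda(xz)=\lambda(yz)$ for all $z\in\Sigma^+$.
Otherwise there is a witness $z$ with $|z|\le|\A_L|^2$. As in
Lemma~\ref{lem:infer}, the ideal run of $\Infer$ for this right congruence builds
$\A_L$ with at most $|\Sigma||\A_L|^2$ tests. Add to $S^L_0$ the example
$z^\omega$ for one such witness per inequivalent tested pair, and the example
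$b^Ma^\omega$ with $M=|\A_L|^2+2n_L|\Sigma|$. On every consistent extension of
this sample, $\lambda$ is evaluated correctly, because (c) holds with
$k=2n_L|\Sigma|$. So the learner follows the ideal run and returns $\A_L$. The
size bound follows from $n_L\le|\A_L|$, which holds by Lemma~\ref{lem:join}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Learning DPAs in the limit in polynomial time reduces to learning a membership
test for ultimately periodic words. Given such a test, one more example suffices
to obtain a DPA with the minimum number of states. The syntactic FORC provides
the test, and this proves the theorem of Bohn and L\"oding with better bounds.

Two questions remain. First, $|\F_L|$ can be exponential in $n_L$, so we do not
obtain polynomial data for all regular $\omega$-languages. The proof of
Theorem~\ref{thm:complete} uses the FORC only through
Proposition~\ref{prop:test}. It would therefore suffice to learn any polynomial
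time membership test from data polynomial in $n_L$, and canonical models such as
layered automata \cite{CLW26} are natural candidates. Second, we do not know
whether the bounds of Theorem~\ref{thm:complete} can be reached by a learner that
builds its automaton without reading it from the sample.

\end{document}
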